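\documentclass[aps,prx,10pt,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\Nb}{N_{\rm b}}

\begin{document}

\title{Band mixing and the many-body gap of bosons in topological optical flux lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fractional quantum Hall states of bosons in optical flux lattices have been found by diagonalizing small systems in one or two bands. We determine what happens to their gap when any number $M$ of bands is included, for any number of particles. For contact interactions and a flat lowest band, we prove that each many-body level is bounded below by an explicit function of the corresponding band-projected level, at every interaction strength. For Landau levels and the associated bands of Chern number $C$, a matching upper bound shows that the gap is the projected gap times a two-body factor, with an error independent of system size and of $C$. The gap therefore survives any finite number of bands and closes as $1/\ln M$. Combined with recent bounds in the lowest Landau level, this gives size-independent gaps with band mixing for the Laughlin state and, with three-body interactions, for the Moore-Read state. We also prove that for $C\ge4$ the projected gap of the Halperin state at filling $1/(C+1)$ is at most $8C/(C+1)^2$ times the pair energy.
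\end{abstract}

\maketitle

\section{Introduction}

Optical flux lattices (OFLs) are a flexible proposal for reaching the fractional quantum Hall (FQH) regime with cold atoms~\cite{Cooper,CM,CD}. Raman couplings between $N$ internal states produce a narrow lowest band whose Chern number $C$ can be chosen. Sterdyniak, Bernevig, Cooper and Regnault~\cite{SBCR} studied contact-interacting bosons in these bands by exact diagonalization. They found Laughlin and Moore-Read states for $C=1$, and Halperin-like states for $C=2,3$. With eight bosons in two bands, the Laughlin gap survived interactions larger than the band gap. They left open the reason for this robustness and the effect of the infinitely many remaining bands, which they suggested might reduce the gap.

Much has since been learned about the problem projected to one band. Ideal Chern bands carry exact Laughlin and Halperin zero modes~\cite{WRB,WKL,Dong}, and OFLs can be tuned to be ideal~\cite{SC}. Size-independent gaps have been proved for the fermionic Laughlin Hamiltonian~\cite{OAI,SK,Gao} and transferred to a class of deformed bands~\cite{LZ}. Seidel and Tang~\cite{ST} have obtained such bounds for the bosonic Laughlin and Moore-Read Hamiltonians. None of these gap bounds includes higher bands. The rigorous derivations of projected Hamiltonians from unprojected ones in Refs.~\cite{LS,SY} do not control the gap uniformly in the particle number, and the evidence for size-independent gaps in unprojected lattice models is numerical~\cite{Kourtis,Zhao}.

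Here we bound the unprojected spectrum from both sides, uniformly in the particle number. For the model band of Chern number $C$ defined below, the resulting gap is
\begin{equation}
\Delta\simeq\frac{\gamma V_0}{1+(V_0/\omega)\ln M}.\label{eq:intro}
\end{equation}
Here $M$ is the number of bands kept, $\omega$ is the band gap, $V_0$ is the bare pair energy, and $\gamma V_0$ is the projected gap. The logarithm is the familiar renormalization of a two-dimensional contact interaction~\cite{Busch,Petrov}. The new point is that this two-body factor controls the many-body gap, with a relative error that vanishes as $M\to\infty$ independently of the system size. We also show that $\gamma$ must decrease at least as fast as $1/C$. Andrews and M\"oller~\cite{AM} observed such a trend numerically in Hofstadter bands with $|C|\le3$.

Section~\ref{sec:OFL} defines the one-body models. Section~\ref{sec:FCI} derives the general bounds on band mixing. We apply them to the Laughlin and Moore-Read states in Section~\ref{sec:C1}. Section~\ref{sec:CC} treats the Halperin states and the dependence on $C$.

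\section{Optical flux lattices}\label{sec:OFL}

We set $\hbar$ and the atomic mass to one. The one-body Hamiltonian acts on $N$-component wave functions and reads
\begin{equation}
\hat h=\tfrac12(-i\nabla-A)^2+W(x).
\end{equation}
The Hermitian matrix $W$ is bounded, and $A$ describes a uniform field $B\ge0$. The atoms move on the plane or on a torus, where the boundary conditions may include a unitary rotation of the internal state.

Two cases are of interest. The choice $A=0$ with periodic $W$ gives the OFLs of Refs.~\cite{CM,SBCR}. The choice $B>0$, $W=-B/2$ gives Landau levels. With $N=C$ components, called colors, and periodic or color-entangled boundary conditions, the lowest Landau level represents a band of Chern number $C$~\cite{WRB}. We call it the \emph{model band}.

We fix the constant in $W$ so that the lowest band lies in $[0,\delta]$ and the other bands lie at energies $\ge\omega>\delta$. Let $P$ project on the lowest band, and let $Q$ project on the states with energy in $[\omega,\Lambda]$. States above $\Lambda$ are discarded. For $M\ge2$ Landau levels, $\omega=B$ and $\Lambda=(M-1)B$. We flatten the lowest band by using $h=\hat h(1-P)$, and return to its dispersion in Section~\ref{sec:law}.

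The lowest band enters through two constants built from its kernel,
\begin{equation}
\kappa=\sup_x\|P(x,x)\|,\qquad S=\sup_x\int\|P(x,y)\|\,dy .
\end{equation}
They satisfy $\|P(x,y)\|\le\kappa$ and $S\ge1$. Both stay bounded as the system grows, because the kernel of an isolated band decays exponentially. For the model band, $\kappa=B/2\pi$ and $S=2$ on the plane. On a torus the sum over images gives $S\le2$ and a bound on $\kappa$ independent of $C$.

We assume that the shortest period $L$ of the torus obeys $\omega L^2\ge1$. Constants denoted by $c$ or $O(\cdot)$ depend only on $\|W\|/\omega$, $B/\omega$, $\kappa/\omega$ and $S$, unless stated otherwise. They do not depend on the particle number, the system size, the coupling or the cutoff.

\section{Fractional Chern insulators with band mixing}\label{sec:FCI}

\subsection{The flat-band limit}

Consider $\Nb$ bosons. For a pair $I=\{i,j\}$, let $d_I$ set $x_i=x_j$ in the wave function. On the retained states the Hamiltonian is
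\begin{equation}
H=K+gV,\qquad K=\sum_ih_i,\qquad V=\sum_Id_I^\dagger d_I=\sum_{i<j}\delta(x_i-x_j),
\end{equation}
with $g>0$. Let $\cP$ project on states with all particles in the lowest band, and let $\cQ=1-\cP$. The projected Hamiltonian at unit coupling is
\[
H_0=\cP V\cP=\sum_Iv_I ,
\]
where $v_I$ is the projected contact interaction of the pair $I$. Operators labeled by particles act on the full tensor product, and their sums preserve Bose symmetry.

Let $E_k$ and $\epsilon_k$ be the $k$th lowest eigenvalues of $H$ and $H_0$. Since $K$ and $V$ are nonnegative, $H$ and $H_0$ have the same zero modes. The variational principle gives $E_k\le g\epsilon_k$. When zero modes exist, we write $\Delta$ and $\epsilon$ for the bottom of the positive spectrum of $H$ and $H_0$. All the bounds below also hold for the pair $(\Delta,\epsilon)$, including on the plane, where the kernel is infinite dimensional.

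Bosons can pile up without limit, so we need two inequalities that control the local density by the energy. They extend to a general band the occupation bound and the squared-norm argument used for coherent states in Ref.~\cite{ST}.

Let $\rho(x)$ be the projected one-body density, $\langle f,\rho(x)f\rangle=|f(x)|^2$, and let $n(x)=\sum_j\rho_j(x)$. Then $\rho(x)\le\kappa$, and hence $v_I\le\kappa$. The first inequality is
\begin{equation}
n(x)\le\kappa S^2+2SH_0 .\label{eq:density}
\end{equation}
To prove it, put $Y(x)=\sum_{j\ne k}\rho_j(x)\rho_k(x)$, so that $\int Y=2H_0$. From $\rho^2\le\kappa\rho$ we have $n^2\le\kappa n+Y$. Together with $(n-\kappa)^2\ge0$, this gives $n\le\kappa+Y/\kappa$. A band state satisfies $f(x)=\int P(x,y)f(y)\,dy$, so the Cauchy-Schwarz inequality gives
\[
n(x)\le S\int\|P(x,y)\|\,n(y)\,dy .
\]
Inserting the bound on $n(y)$ proves Eq.~\eqref{eq:density}.

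The second inequality concerns $H_4=\sum_{I\cap J=\emptyset}v_Iv_J$, summed over ordered pairs $(I,J)$. Expanding the squares shows that
\begin{equation}
H_4=H_0^2-\sum_i\Big(\sum_{I\ni i}v_I\Big)^2+\sum_Iv_I^2\le H_0^2+\kappa H_0 .\label{eq:four}
\end{equation}

Let $n^I$ and $H_0^I$ be the density and the projected interaction of the particles outside $I$, which we call spectators. For a lowest-band state $\phi$, Eq.~\eqref{eq:four} gives
\begin{equation}
\sum_I\big\langle d_I\phi,(\kappa S^2+2SH_0^I)\,d_I\phi\big\rangle\le\langle\phi,D\phi\rangle,
\qquad D=\kappa S(S+2)H_0+2SH_0^2 .\label{eq:D}
\end{equation}

\subsection{Two-body spectrum}\label{sec:two}

For two particles, define
\[
G=\frac{Q\otimes Q}{h_1+h_2},\qquad T=dGd^\dagger .
\]
The operator $T$ describes a pair that is excited at contact and later returns to contact. Let $\cS$ be the closure of the set of amplitudes $u=df$, where $f$ has both particles in the lowest band. We use three two-body numbers,
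\begin{equation}
t=\sup_{u\in\cS}\frac{\langle u,Tu\rangle}{\|u\|^2},\qquad
\tau=\sup_{u\in\cS}\frac{\|(T-t)u\|}{\|u\|},\qquad
t'=\|dG^2d^\dagger\| .
\end{equation}
Let $h^{(2)}=\frac14(-i\nabla-2A)^2$ be the kinetic energy of a pair. We will show that, in operator norm,
\begin{equation}
T=\frac1{4\pi}\int_{1/\Lambda}^{1/\omega}e^{-sh^{(2)}}\frac{ds}{s}+O(1),\qquad t'\le\frac c\omega .\label{eq:T}
\end{equation}

Put $F(s)=d\,e^{-s(\hat h_1+\hat h_2)}d^\dagger$. Its kernel is the tensor square of the one-body heat kernel. On the plane with $W=0$, that heat kernel is given by Mehler's formula,
\[
k_s(x,y)=\frac{B}{4\pi\sinh(Bs/2)}\exp\Big[-\frac B4\coth\Big(\frac{Bs}2\Big)|x-y|^2+i\theta(x,y)\Big],
\]
where $\theta$ is the magnetic phase. Its modulus is at most $p_s(x-y)=e^{-|x-y|^2/2s}/2\pi s$. Its square is the kernel of
\begin{equation}
\frac{B}{8\pi\sinh(Bs/2)}\,e^{-sh^{(2)}} .\label{eq:mehler}
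\end{equation}

Two corrections to Eq.~\eqref{eq:mehler} must be bounded for $s\le1/\omega$, and we use the Schur test for both. By the Dyson series, $W$ changes the heat kernel by at most $(e^{s\|W\|}-1)p_s$. It therefore changes $F(s)$ by at most $(e^{2s\|W\|}-1)/4\pi s$. On a torus, each heat kernel is a sum over images. Products of equal images reproduce the planar operator. Products of unequal images have total norm at most $e^{2s\|W\|}\sum_{a\ne0}p_{2s}(a)\le c/L^2$, where $a$ runs over the periods. Hence
\begin{equation}
F(s)=\frac{e^{-sh^{(2)}}}{4\pi s}+O(\omega),\qquad \|F(s)\|\le\frac cs,\qquad s\le\frac1\omega .\label{eq:F}
\end{equation}

Let $F_Q(s)$ be $F(s)$ with $Q\otimes Q$ inserted, so that $T=\int_0^\infty F_Q\,ds$ and $dG^2d^\dagger=\int_0^\infty sF_Q\,ds$. The retained pair energies lie in $[2\omega,2\Lambda]$, which gives
\[
F_Q(s)\le e^2F(1/\Lambda)\quad(s\le1/\Lambda),\qquad
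F_Q(s)\le e^{2-2\omega s}F(1/\omega)\quad(s\ge1/\omega).
\]
These two ranges contribute $O(1)$ to $T$ and $O(1/\omega)$ to $t'$. In the range between them,
\[
0\le F(s)-F_Q(s)\le2\kappa+e^{-s\Lambda/2}F(s/2).
\]
The first term accounts for a particle in the lowest band, using $\|d(P\otimes1)\|^2\le\kappa$. The second accounts for a particle above $\Lambda$. Both integrate to $O(1)$. With Eq.~\eqref{eq:F}, this proves Eq.~\eqref{eq:T}.

It follows that $t\le\frac1{4\pi}\ln(\Lambda/\omega)+c$ for every OFL. To obtain equality, suppose that
\begin{equation}
\langle u,h^{(2)}u\rangle\le\mathcal E\|u\|^2\quad\text{for all }u\in\cS .\label{eq:hyp}
\end{equation}
Since $(1-e^{-x})^2\le x$, we have $\|(1-e^{-sh^{(2)}})u\|\le\sqrt{s\mathcal E}\,\|u\|$. Equation~\eqref{eq:T} then gives
\begin{equation}
t=\frac1{4\pi}\ln\frac\Lambda\omega+O(1),\qquad\tau=O(1),\label{eq:t}
\end{equation}
with constants that also depend on $\mathcal E/\omega$.

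For the model band, a product of two lowest-level functions lies in the lowest level of $h^{(2)}$. Thus Eq.~\eqref{eq:hyp} holds with $\mathcal E=B/2$, for every size and every $C$. For any other band on a finite torus it holds with some finite $\mathcal E$, which may depend on the size.

\subsection{Lower bound on the spectrum}

We now prove that, for every flat band and all $\Nb$, $g$ and $\Lambda$,
\begin{equation}
\frac1{E_k}\le\frac1{\epsilon_k}\Big[\frac1g+t+\frac{2\kappa(S+1)^2}{\omega}\Big]+\frac{4S+1}{\omega}\label{eq:lower}
\end{equation}
whenever $\epsilon_k>0$. The proof uses neither the shape nor the topology of the higher bands.

The first step applies to any interaction $V\ge0$. Let $R=\cQ V\cP$. We claim that
\begin{equation}
R^\dagger K^{-1}R\le\alpha H_0+\beta H_0^2
\quad\Longrightarrow\quad
\frac1{E_k}\le\frac{1/g+\alpha}{\epsilon_k}+\beta+\frac1\omega .\label{eq:dual}
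\end{equation}
Take any state $\psi$ and any lowest-band state $\phi$, and write
\[
\langle H_0\phi,\psi\rangle=\langle V\phi,\psi\rangle-\langle R\phi,\psi\rangle .
\]
Apply the Cauchy-Schwarz inequality to the first term with the form $gV$, and to the second with the form $K$. With $a=1/g+\alpha$, this yields
\[
|\langle H_0\phi,\psi\rangle|^2\le\langle\phi,(aH_0+\beta H_0^2)\phi\rangle\,\langle\psi,H\psi\rangle .
\]
The choice $\phi=(a+\beta H_0)^{-1}\cP\psi$ gives $H\ge f(H_0)$, where $f(x)=x/(a+\beta x)$ is increasing. We also have $H\ge\omega\cQ$. For $0\le\vartheta\le1$, therefore,
\[
H\ge\vartheta f(H_0)+(1-\vartheta)\omega\cQ,\qquad
E_k\ge\min\{\vartheta f(\epsilon_k),(1-\vartheta)\omega\}.
\]
Choosing $\vartheta$ to make the two entries equal proves Eq.~\eqref{eq:dual}.

The second step bounds $R$ relative to the interaction energy, much as Ref.~\cite{LZ} does for an auxiliary loss channel. Decompose $R\phi$ according to the set of excited particles. Different sets are orthogonal and are preserved by $K$.

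If a pair $I$ is excited, the component is $Q_iQ_jd_I^\dagger d_I\phi$. These components contribute
\[
\sum_I\langle d_I\phi,Td_I\phi\rangle\le t\,\langle\phi,H_0\phi\rangle
\]
to $\langle R\phi,K^{-1}R\phi\rangle$.

If only particle $i$ is excited, the component is $R_i\phi=Q_i\sum_{j\ne i}\rho_j(x_i)\phi$. Dropping $Q_i$ and using $\rho^2\le\kappa\rho$, we find
\[
\sum_i\|R_i\phi\|^2\le2\kappa\langle\phi,H_0\phi\rangle+2\sum_I\langle d_I\phi,n^I(x)\,d_I\phi\rangle
\le\langle\phi,(2\kappa H_0+2D)\phi\rangle .
\]
Here $x$ is the position of the pair, and the last step uses Eqs.~\eqref{eq:density} and \eqref{eq:D}. On these components $K^{-1}\le1/\omega$. Thus Eq.~\eqref{eq:dual} applies with
\[
\alpha=t+\frac{2\kappa(S+1)^2}{\omega},\qquad\beta=\frac{4S}{\omega},
\]
which proves Eq.~\eqref{eq:lower}.

\subsection{Upper bound on the spectrum}

Define the effective coupling $U=g/(1+gt)$. The matching bound is
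\begin{equation}
E_k\le U\epsilon_k\Big\{1+U\big[2\tau+g\tau^2+5gt'\big(\kappa S(S+2)+2S\epsilon_k\big)\big]\Big\}.\label{eq:upper}
\end{equation}
To prove it, we dress a lowest-band state $\phi$ with one excited pair:
\[
\psi=\phi-U\sum_J\chi_J,\qquad\chi_J=G_Jd_J^\dagger d_J\phi .
\]
The map $\phi\mapsto\psi$ is linear and preserves Bose symmetry. It satisfies $\cP\psi=\phi$, so $\|\psi\|\ge\|\phi\|$. The kinetic energy is
\[
\langle\psi,K\psi\rangle=U^2\sum_J\langle d_J\phi,Td_J\phi\rangle\le U^2t\,\langle\phi,H_0\phi\rangle .
\]
For $I=\{i,j\}$, the contact amplitude is
\begin{equation}
d_I\psi=(1-UT)d_I\phi-U\sum_{l\notin I}d_I(\chi_{il}+\chi_{jl})-U\sum_{J\cap I=\emptyset}d_I\chi_J .\label{eq:amp}
\end{equation}
The terms have excited spectator sets $\emptyset$, $\{l\}$ and $J$, respectively, so they are mutually orthogonal.

Since $1-Ut=U/g$, the first term has norm at most $U(1/g+\tau)\|d_I\phi\|$. For the other two, note that any operator $Z\ge0$ on the spectators of $J$ obeys
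\[
\langle\chi_J,Z\chi_J\rangle\le t'\langle d_J\phi,Zd_J\phi\rangle .
\]
Equations~\eqref{eq:density} and \eqref{eq:D} then give
\begin{align*}
\sum_I\sum_{l\notin I}\|d_I(\chi_{il}+\chi_{jl})\|^2
&\le2\sum_J\sum_{i\in J}\langle\chi_J,n^J(x_i)\chi_J\rangle\le4t'\langle\phi,D\phi\rangle,\\
\sum_I\sum_{J\cap I=\emptyset}\|d_I\chi_J\|^2
&=\sum_J\langle\chi_J,H_0^J\chi_J\rangle\le t'\langle\phi,D\phi\rangle .
\end{align*}
Adding all contributions and using $U^2(t+1/g)=U$, we obtain
\[
\langle\psi,H\psi\rangle\le\big[U+U^2(2\tau+g\tau^2)\big]\langle\phi,H_0\phi\rangle+5gU^2t'\langle\phi,D\phi\rangle .
\]
Let $\phi$ range over the span of the first $k$ eigenvectors of $H_0$. The min-max principle gives Eq.~\eqref{eq:upper}. For the gap on the plane, take $\phi$ with spectral support arbitrarily close to $\epsilon$. Then $\psi$ is orthogonal to all zero modes.

\subsection{The spectrum with many bands}\label{sec:law}

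Under condition~\eqref{eq:hyp}, Eqs.~\eqref{eq:t}, \eqref{eq:lower} and \eqref{eq:upper} combine into our main result:
\begin{equation}
E_k=U\epsilon_k\Big\{1+O\big[U(1+g)(1+\epsilon_k/\omega)\big]\Big\},\qquad
\frac1U=\frac1g+\frac1{4\pi}\ln\frac\Lambda\omega+O(1).\label{eq:main}
\end{equation}
The lower bound contained in this formula holds without the factor $1+g$. The correction is small at weak coupling. It is also small at \emph{any} fixed coupling once enough bands are included.

For the model band, a single pair has projected energy $V_0=gB/4\pi$. Write the projected gap as $g\epsilon=\gamma V_0$. Equation~\eqref{eq:main} then becomes
\begin{equation}
\Delta=\frac{\gamma V_0}{1+(V_0/\omega)\ln M}\Big\{1+O\big[U(1+g)(1+\gamma)\big]\Big\},\label{eq:model}
\end{equation}
with an absolute constant in the error term. This is the precise form of Eq.~\eqref{eq:intro}. At fixed $g$, we have $\Delta\ln M\to\gamma\omega$ as $M\to\infty$, uniformly over all systems in which $\gamma$ stays bounded.

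The bands of an actual OFL are slightly dispersive, and their ground states need not be exact zero modes. Restoring the dispersion raises every level by an amount between $0$ and $\Nb\delta$. The gap above the lowest $m$ states is therefore at least
\begin{equation}
\Big\{\frac{1/g+t+2\kappa(S+1)^2/\omega}{\epsilon_{m+1}}+\frac{4S+1}{\omega}\Big\}^{-1}-g\epsilon_m-\Nb\delta .\label{eq:finite}
\end{equation}
This bound requires only the one-band many-body spectrum and one- and two-body data.

\section{Results for $C=1$}\label{sec:C1}

In this section we work with Landau levels on the plane, where rigorous bounds on the projected gaps are available.

\subsection{$\nu=1/2$: the Laughlin state}

Here $t$ can be bounded explicitly. Equation~\eqref{eq:mehler}, shifted by $W=-B/2$, shows that $F(s)$ acts on $\cS$ as $(B/4\pi)\sum_{j\ge0}e^{-jBs}$. Each pair energy $jB$ thus carries the weight $B/4\pi$. Only $2\le j\le2M-2$ can occur in $G$, so
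\[
4\pi t\le\sum_{j=2}^{2M-2}\frac1j\le\ln2M .
\]
With $\kappa=B/2\pi$ and $S=2$, Eq.~\eqref{eq:lower} becomes
\begin{equation}
\Delta\ge\frac{\gamma\,\omega}{\omega/V_0+\ln2M+36+9\gamma}.\label{eq:laughlin}
\end{equation}
Seidel and Tang give $\gamma\ge3/250$ on the plane for every particle number [Eq.~(29) of Ref.~\cite{ST}]. The Laughlin state and its quasihole states therefore have a size-independent gap for every $M$ and every $V_0>0$. The bound stays positive as $V_0\to\infty$. Equation~\eqref{eq:model} shows that its logarithmic decay with $M$ is the true behavior.

Reference~\cite{SBCR} measured the gap in units of the two-body energy $E_{2\rm b}$. It found $\Delta\approx0.6E_{2\rm b}$ at weak coupling, in line with the numerical value $\gamma\approx0.61$. Applying Eq.~\eqref{eq:model} to two particles as well, we see that $\Delta/E_{2\rm b}$ tends to the same number $\gamma$ at any fixed coupling as $M\to\infty$.

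\subsection{$\nu=1$: the Moore-Read state}

The Moore-Read state~\cite{MR} is an exact zero mode of the three-body contact interaction~\cite{GWW},
\[
V=\sum_{i<j<l}\delta(x_i-x_j)\,\delta(x_i-x_l).
\]
We set $B=1$ and prove that, for all $\Nb$ and $g$,
\begin{equation}
\Delta_{\rm MR}\ge\frac{c}{1/g+M}\label{eq:MR}
\end{equation}
with an absolute constant $c>0$.

Let $\pi_x$ project on the coherent state at $x$, let $\pi_x^I=\prod_{i\in I}\pi_{x,i}$, and let $d\mu=d^2x/2\pi$. For a triple $I$, the operator $\Pi_I=3\int\pi_x^I\,d\mu$ projects on zero relative angular momentum, and $\pi_x^I\le\Pi_I$. We have $H_0=\cH/12\pi^2$ with $\cH=\sum_I\Pi_I$. The positive spectrum of $\cH$ is at least $2/15$ for every $\Nb$, by the computer-assisted proof of Ref.~\cite{ST}.

We first need the analog of Eq.~\eqref{eq:four}. Let $\Sigma_r=\sum_{|I\cap J|=r}\Pi_I\Pi_J$. Then
\[
\cH^2=\Sigma_0+\Sigma_1+\Sigma_2+\cH,\qquad
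\Sigma_1+2\Sigma_2+3\cH=\sum_i\Big(\sum_{I\ni i}\Pi_I\Big)^2\ge0,
\]
so that $\Sigma_0\le\cH^2+\Sigma_2+2\cH$.

In each term of $\Sigma_2$, the two shared particles give a coherent-state overlap of modulus $e^{-|x-y|^2/2}$. Each choice of a triple $I$ and a spectator occurs for three triples $J$. The Cauchy-Schwarz inequality therefore gives
\[
\Sigma_2\le27\sum_I\iint d\mu(x)\,d\mu(y)\,e^{-|x-y|^2/2}\,\pi_x^I\,m^I(y),
\qquad m^I(y)=\sum_{j\notin I}\pi_{y,j}.
\]
Every integer $m\ge0$ satisfies $m\le6+\frac1{18}\binom m3$. Moreover, $\binom{m^I(y)}3$ is bounded by the operator $\cH$ of the spectators. Hence $\Sigma_2\le54\cH+\frac12\Sigma_0$, and
\begin{equation}
\Sigma_0\le2\cH^2+112\cH .\label{eq:six}
\end{equation}

Now let $J$ be a set of $\ell=1,2$ or $3$ excited particles, and let $d_J$ place them at a common point $x$. The corresponding component of $R\phi$ is
\[
(2\pi)^{\ell-3}\,Q_Jd_J^\dagger\binom{m^J(x)}{3-\ell}d_J\phi ,
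\]
where $Q_J=\prod_{j\in J}Q_j$. Put $t_\ell=\|d_JQ_J(\sum_{j\in J}h_j)^{-1}d_J^\dagger\|$ and $m(x)=\sum_j\pi_{x,j}$. Summing over $J$ and using $\binom m\ell\binom{m-\ell}{3-\ell}=\binom3\ell\binom m3$, we get
\[
R^\dagger K^{-1}R\le c\sum_{\ell=1}^3t_\ell\int\binom m3\binom{m-\ell}{3-\ell}d\mu .
\]
For $\ell=3$ the integral is $\cH/3$. For $\ell=1,2$ and $m\ge3$ we have $\binom{m-\ell}{3-\ell}\le c\,[1+\binom{m-3}3]$, so the integral is at most $c(\cH+\Sigma_0)$.

It remains to bound $t_\ell$. Clearly $t_1\le1$, and $t_2\le c\ln M$ by Eq.~\eqref{eq:T}. For three particles the Schur test gives $\|F(s)\|\le c\int p_s^3\le c/s^2$ when $s\le1$. Splitting the $s$ integral as in Section~\ref{sec:two} gives $t_3\le cM$. By Eq.~\eqref{eq:six}, the hypothesis of Eq.~\eqref{eq:dual} holds with $\alpha=cM$ and $\beta=c\ln M$. This proves Eq.~\eqref{eq:MR}.

\section{Results for $C>1$}\label{sec:CC}

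\subsection{Band mixing}

The constants in Eq.~\eqref{eq:model} do not depend on $C$ or on how the boundary conditions entangle the colors. Equation~\eqref{eq:laughlin} also holds unchanged for $C$ colors on the plane. Relative to their projected gap, the Halperin-color states are thus as robust against band mixing as the Laughlin state. In particular, they have a size-independent gap with finitely many bands if and only if they have one in the lowest band. What remains is the dependence of $\gamma$ on $C$.

\subsection{$\nu=\frac1{C+1}$: Halperin-color states}

Set $B=1$ and take periodic boundary conditions, with $\Nb$ a multiple of $C$ and $(C+1)\Nb/C$ flux quanta. The Chern band then has filling $1/(C+1)$. The zero modes are the $C+1$ Halperin $[2;1]$ states, all of which are $SU(C)$ singlets~\cite{Halperin,KW,SBCR}. We prove that, as both periods of the torus tend to infinity,
\begin{equation}
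\limsup\gamma\le\frac{8C}{(C+1)^2}\qquad(C\ge4).\label{eq:C}
\end{equation}
The trial states are color-density waves, as in the single-mode approximation~\cite{GMP}. We bound their norm and energy without assuming any property of the structure factor.

The main input is a bound on the pair density $\rho_2(x,y)=\sum_{i\ne j}\langle\rho_i(x)\rho_j(y)\rangle$ of a normalized zero mode $\psi$. With $P$ now denoting the scalar lowest-level kernel,
\begin{equation}
\rho_2(x,y)\le\eta(x,y)\,\langle n(x)\rangle,\qquad
\eta(x,y)=P(y,y)-\frac{|P(x,y)|^2}{P(x,x)} .\label{eq:pair}
\end{equation}
To see this, let $\Psi_a$ be the projected field of color $a$. A zero mode obeys $\Psi_a(z)\Psi_b(z)\psi=0$ for all $z$, $a$ and $b$. Define
\[
\xi=\Psi_a(x)\psi,\qquad \Phi_b=\Psi_b(y)-\frac{P(y,x)}{P(x,x)}\Psi_b(x).
\]
The $\Phi_b$ annihilate a single orbital of squared norm $\eta$. Since $\Psi_b(x)\xi=0$, we have $\Phi_b\xi=\Psi_b(y)\xi$ and $\Phi_b\Phi_{b'}\xi=0$. That orbital therefore holds at most one particle in $\xi$, so $\sum_b\|\Psi_b(y)\xi\|^2\le\eta\|\xi\|^2$. Summing over $a$ gives Eq.~\eqref{eq:pair}. On a large torus,
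\[
2\pi\eta=1-e^{-|x-y|^2/2}+o(1)
\]
uniformly, where $|x-y|$ is the distance on the torus.

Let $\lambda^A$ be Hermitian traceless color generators, normalized by $\sum_A\lambda^A\otimes\lambda^A=X-1/C$, where $X$ exchanges two colors. Then $\sum_A(\lambda^A)^2=C-1/C$. For an allowed wave vector $q$, the operator $\mathcal T_q=e^{q^2/4}Pe^{iq\cdot x}P$ is a unitary magnetic translation by a vector $a_q$ of length $|q|$. The states
\[
\psi_{q,A}=\sum_j\lambda^A_j\,\mathcal T_{q,j}\,\psi
\]
transform in the adjoint representation, so they are orthogonal to every zero mode. Since $\gamma$ is the gap of $4\pi H_0$, it follows that $\gamma\,\mathcal N_q\le\mathcal F_q$, where
\[
\mathcal N_q=\sum_A\|\psi_{q,A}\|^2,\qquad
\mathcal F_q=4\pi\sum_A\sum_I\|d_I\psi_{q,A}\|^2 .
\]

We start with the energy. Because $d_{ij}\psi=0$, we have $d_{ij}\psi_{q,A}=\lambda_i^Au_i+\lambda_j^Au_j$, with $u_i=d_{ij}\mathcal T_{q,i}\psi$. Using $\|X-1/C\|=1+1/C$,
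\[
\sum_A\|\lambda_i^Au_i+\lambda_j^Au_j\|^2\le(C+1)\big(\|u_i\|^2+\|u_j\|^2\big).
\]
The sum of $\|u_i\|^2+\|u_j\|^2$ over all pairs equals $\int\rho_2(x,x+a_q)\,dx$. Equation~\eqref{eq:pair} gives
\begin{equation}
\mathcal F_q\le2(C+1)\Nb\big[1-e^{-q^2/2}+o(1)\big].\label{eq:Fq}
\end{equation}

The norm is
\[
\mathcal N_q=\Nb\Big(C-\frac1C\Big)+e^{q^2/2}\sum_{i\ne j}\Big\langle e^{iq\cdot(x_j-x_i)}\Big(X_{ij}-\frac1C\Big)\Big\rangle .
\]
We average it over $q$ with weights $w_q=(2\pi\sigma/\mathcal A)\,e^{-\sigma q^2/2}$, where $\mathcal A$ is the area and $\sigma>1$. The weights sum to $1+o(1)$. By Poisson summation, $\sum_qw_qe^{q^2/2}e^{iq\cdot x}$ is the periodization of the positive function
\[
f_\sigma(x)=\frac{\sigma}{\sigma-1}\,e^{-x^2/2(\sigma-1)},
\qquad\text{for which}\qquad
\int f_\sigma(x)\big(1-e^{-x^2/2}\big)\frac{d^2x}{2\pi}=\sigma-1 .
\]
Since $X-1/C\ge-(1+1/C)$, a second use of Eq.~\eqref{eq:pair} gives
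\[
\sum_qw_q\mathcal N_q\ge\Nb\Big(1+\frac1C\Big)\big[C-\sigma+o(1)\big].
\]
The same average of Eq.~\eqref{eq:Fq} is at most $2(C+1)\Nb\,[1/(\sigma+1)+o(1)]$. For $1<\sigma<C$, therefore,
\[
\limsup\gamma\le\frac{2C}{(\sigma+1)(C-\sigma)} .
\]
The choice $\sigma=(C-1)/2$ proves Eq.~\eqref{eq:C}.

Reference~\cite{SBCR} reports $\gamma\approx0.61$, $0.45$ and $0.37$ for $C=1,2,3$. Equation~\eqref{eq:C} falls below these values only when $C$ is about twenty. Its content is that the sequence cannot level off: the gap must vanish at least as fast as $1/C$, even in a perfectly flat band with uniform geometry.

\section{Conclusion}

We have answered the question of Ref.~\cite{SBCR} about the number and nature of the higher bands, for a flat lowest band. A projected gap above zero modes survives any finite number of higher bands at any interaction strength, uniformly in the particle number. For the model bands, adding more bands does reduce the gap, and it does so through the two-body factor of Eq.~\eqref{eq:model}. This gives size-independent gaps with band mixing for the Laughlin state and for the three-body Moore-Read model. Independently of band mixing, the gap of the Halperin-color states is at most of order $1/C$.

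Several questions remain open. We have not proved a positive projected gap for $C\ge2$ or for the nonideal bands of a specific OFL, where our bounds take that gap as input. Band dispersion is controlled only at finite size, through Eq.~\eqref{eq:finite}. Our results also do not establish the Moore-Read phase for two-body interactions. Finally, it would be interesting to know whether the order $1/C$ in Eq.~\eqref{eq:C} is attained.

\end{document}
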